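# Lyapunov–Poincaré inequalities from a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakry, Cattiaux and Guillin proved that a drift condition and a local Poincaré inequality imply a Lyapunov–Poincaré inequality, without reversibility. We prove their theorem, in both of its cases and with its constants, by integrating two pointwise inequalities. One is the union bound. The other bounds the drift by a step function. The same step-function comparison gives a short proof of their entropy theorem and removes its assumption of a global Poincaré inequality.

## 1. The theorem

Let $(P_t)$ be the semigroup of a Markov process with generator $L$ and invariant probability measure $\mu$. Symmetry is not assumed. Integrals are with respect to $\mu$ unless stated otherwise, and $f$ is *centred* if $\int f=0$.

As in [1], the *nice* functions form an algebra that is a core for $L$ in $L^2(\mu)$. We take it to contain the constants. For nice $f$, put
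$$\Gamma(f)=L(f^2)-2fLf\ge0,\qquad \mathcal E(f)=\int\Gamma(f)=-2\int fLf .$$

There are two hypotheses. The first is a drift condition: for some $V\ge1$ in the extended domain of $L$, constants $\alpha,b>0$ and a set $C$,
$$LV\le-2\alpha V+b\mathbf 1_C. \tag{1}$$
The second is a local Poincaré inequality on a set $U$. Writing $p=\mu(U)>0$ and $q=1-p$, it says that for all nice $f$,
$$S(f):=\int_Uf^2-\frac1p\Big(\int_Uf\Big)^2\le\kappa\,\mathcal E(f). \tag{2}$$
Neither side changes when a constant is added to $f$, so it suffices to assume (2) for centred $f$.

The following is the main theorem of [1], Theorem 3.6 in the arXiv numbering used throughout.

**Theorem 1 (Bakry–Cattiaux–Guillin).** *Assume (1), (2) and one of the following:*

1. *$U\supseteq C\cap\{V\le b/\alpha\}$ and $\delta:=\alpha-bq/p>0$;*
2. *$U\supseteq\{V\le b/\alpha\}$ and $\delta:=\alpha(1-q/p)>0$.*

*Let $\lambda\ge(b\kappa-1)_+$, $W=V+\lambda$ and $\rho=\delta/(1+\lambda)$. Then every nice centred $f$ satisfies*
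$$\rho\int f^2W\le\int\big(W\Gamma(f)-f^2LW\big). \tag{3}$$

For $\lambda=(b\kappa-1)_+$, the number $\rho$ is exactly the constant $1/C_{LP}$ of [1]. Since $LW\le b$, the right side of (3) is well defined, possibly $+\infty$.

### Known proofs

The proof in [1] truncates the drift condition, transfers the mean of $f$ from $U$ to $U^c$, and applies Cauchy–Schwarz there. It then inserts the weight $V$ and absorbs the resulting error term. I know of no other proof without symmetry.

For symmetric $L$, (3) implies the ordinary Poincaré inequality. The standard short proof of that consequence is due to Bakry, Barthe, Cattiaux and Guillin [2]. See also [3, Theorem 4.6.2], the surveys [4, 7], and Taghvaei and Mehta [9] for discrete time. That proof rests on the lemma $\int f^2(-LV/V)\le\frac12\mathcal E(f)$, obtained by integrating by parts against $f^2/V$ and completing a square. It needs no lower bound on $p$, but it requires symmetry and does not give (3).

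### What is new

- Section 2 proves Theorem 1 in full from two pointwise inequalities. The two cases are handled together, and there is no error term to absorb. Unlike [2], the proof uses no integration by parts, chain rule or symmetry.
- Section 4 proves the entropy theorem [1, Theorem 5.6] by the same scheme. The original proof uses a global Poincaré inequality, several truncations and three imported results on $F$-Sobolev and Poincaré inequalities. None of these is needed.

The original proof of Theorem 1 is already short and elementary. Inequality (4) below is a rearrangement of one of its intermediate estimates, with the union bound doing the work of the mean transfer and of Cauchy–Schwarz. Thus for Theorem 1 the gain is a more direct argument, while for the entropy theorem it is the removal of machinery and of a hypothesis.

Writing a variance with two independent copies is classical. Its use here was suggested by the two-point proof of Harris' theorem by Hairer and Mattingly [6].

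## 2. Proof of Theorem 1

**Step 1.** Multiply the union bound
$$\mathbf 1_U(x)+\mathbf 1_U(y)-1\le\mathbf 1_U(x)\mathbf 1_U(y)$$
by $\frac12(f(x)-f(y))^2$ and integrate against $\mu\otimes\mu$. Since $f$ is centred, the left side gives $\int_Uf^2+p\int f^2-\int f^2$. The right side gives $pS(f)$. Hence
$$\int(\mathbf 1_U-q)f^2\le p\,S(f). \tag{4}$$

**Step 2.** We have
$$LV+\delta V\le\frac bp(\mathbf 1_U-q). \tag{5}$$
On $U$ the right side equals $b$, so this follows from (1). Off $U$, either $\mathbf 1_C=0$ or $b<\alpha V$, so $LV+\delta V\le-(\alpha-\delta)V$. This is at most $-bq/p$, because $V\ge1$ in case 1 and $V>b/\alpha$ in case 2.

**Conclusion.** Multiply (5) by $f^2$, integrate, and use (4) and (2):
$$\delta\int f^2V\le b\kappa\,\mathcal E(f)-\int f^2LV .$$
This gives (3), since $\rho W\le\delta V$, $b\kappa\le W$ and $LW=LV$. ∎

The proof of the main theorem is complete. The remaining sections treat its consequences and companions.

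## 3. Consequences and variants

### 3.1 Weaker conditions on $U$

In case 1, the condition $\alpha>bq$ suffices, with the better value $\delta=\alpha-bq$. Indeed, $LV\le-\alpha V+b\mathbf 1_U$ gives
$$LV+(\alpha-bq)V\le b(\mathbf 1_U-q),$$
which can replace (5).

In case 2, the condition $\delta>0$ is automatic when $V\in L^1(\mu)$, as is assumed in [1]. Integrating (1) gives $2\alpha p+2bq\le2\alpha\int V\le b$, so $q<1/2$.

### 3.2 The weak inequality

Replace (1) by $LV\le-2\phi(V)+b\mathbf 1_C$ with $\phi>0$. Suppose that $U\supseteq C\cap\{\phi(V)\le b\}$, that $\phi(V)\ge\theta>0$ off $U$, and that $\gamma:=1-bq/(p\theta)>0$.

Step 2 holds with $\gamma\phi(V)$ in place of $\delta V$. Hence $\gamma\int f^2\phi(V)$ is at most the right side of (3). For every $u>0$ we have $V\le u\phi(V)+V\mathbf 1_{\{V>u\phi(V)\}}$, and therefore
$$\frac1{1+\lambda}\int f^2W\le\frac u\gamma\int\big(W\Gamma(f)-f^2LW\big)+\|f\|_\infty^2\int_{\{V>u\phi(V)\}}V .$$

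The choices $\theta=\inf\phi$ and $\theta=b$ correspond to the two cases of [1, Theorem 3.10]. The arXiv statement has $\phi(b)$ in place of $\theta=b$ and omits a factor $1+\lambda$ in the remainder. The constants above are the ones its proof gives.

### 3.3 Exponential decay and the spectral gap

For completeness we prove the two conclusions that [1, Proposition 3.3 and Corollary 3.4] draw from Theorem 1. No diffusion property is needed. Write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $P_t^*$ for the adjoint semigroup.

**Corollary 2.** *Under the hypotheses of Theorem 1, with $V\in L^1(\mu)$, every centred $f\in L^2(W\mu)$ satisfies*
$$\int(P_t^*f)^2W\le e^{-\rho t}\int f^2W. \tag{6}$$
*If $L$ is symmetric, then $\rho\operatorname{Var}_\mu(f)\le\mathcal E(f)$ for all nice $f$.*

*Proof.* Let $g$ be bounded and centred. Integrating Jensen's inequality $(P_s^*g)^2\le P_s^*(g^2)$ against $V-1\ge0$ gives
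$$\int(P_s^*g)^2W-\int g^2W\le\int g^2(P_sV-V)-(1+\lambda)\big(\|g\|^2-\|P_s^*g\|^2\big). \tag{7}$$
We estimate the two terms on the right as $s\downarrow0$.

Put $G=\frac bp(\mathbf 1_U-q)-\delta V$, which is integrable and bounded above. By (5) and Dynkin's formula, with localisation and Fatou's lemma, $P_sV-V\le\int_0^sP_rG\,dr$. Inequality (4) holds for every centred function in $L^2$. Strong continuity in $L^1$ therefore gives
$$\int g^2(P_sV-V)\le s\Big(bS(g)-\delta\int g^2V\Big)+o(s).$$

Next, (2) extends from the core to the $L^2$ domain of $L$. Integrating it along the semigroup and using density, we get
$$\kappa\big(\|h\|^2-\|P_sh\|^2\big)\ge\int_0^sS(P_rh)\,dr\qquad(h\in L^2).$$
Take $h=P_s^*g$. Expanding $\|g-P_sh\|^2\ge0$ gives $\|g\|^2-\|h\|^2\ge\|h\|^2-\|P_sh\|^2$. By strong continuity in $L^2$,
$$\kappa\big(\|g\|^2-\|P_s^*g\|^2\big)\ge sS(g)+o(s).$$

Since $1+\lambda\ge b\kappa$, the right side of (7) is at most $-s\rho\int g^2W+o(s)$. For bounded centred $f$, apply this with $g=P_t^*f$. The continuous function $N(t)=\int(P_t^*f)^2W$ then has upper right derivative at most $-\rho N(t)$ at every $t$, which proves (6). For general $f$, truncate, recentre and use Fatou's lemma.

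In the symmetric case we use the known log-convexity argument [5, 8]. Let $f$ be bounded and centred with $\|f\|=1$. Then $\|P_tf\|^2=\int fP_{2t}f\le\|P_{2t}f\|$. Iterating and using (6),
$$\|P_tf\|^2\le\big(\|P_{2^kt}f\|^2\big)^{2^{-k}}\le e^{-\rho t}\Big(\int f^2W\Big)^{2^{-k}}\xrightarrow[k\to\infty]{}e^{-\rho t}.$$
By density, $\|P_tf\|^2\le e^{-\rho t}\|f\|^2$ for all centred $f\in L^2$. Differentiate at $t=0$ for nice $f$. ∎

## 4. The entropy theorem

As in [1, Section 5], let $\mu=e^{-2F}dx$ on $\mathbb R^d$ with $F$ locally bounded, and let $\Gamma(f)=|\nabla f|^2$. Define $\Psi$ by $\Psi(1)=\Psi'(1)=0$ and one of
$$\text{(a)}\quad\Psi''(u)=\frac4{\max(2,u)},\qquad\qquad\text{(b)}\quad\Psi''(u)=\frac1u .$$
Choice (a) is that of [1]. Choice (b) gives $\Psi(u)=u\log u-u+1$, which corresponds to ordinary relative entropy.

**Theorem 3.** *Assume (1), with $C\cap\{V\le b/\alpha\}$ bounded. For all sufficiently large $\lambda$, with $W=V+\lambda$,*
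$$\frac{\alpha}{2(1+\lambda)}\int\Psi(h)W\le\int\Big(\tfrac12W\Psi''(h)|\nabla h|^2-\Psi(h)LW\Big)$$
*for every nice $h\ge0$ with $\int h=1$. In case (b), take $h>0$.*

Theorem 5.6 of [1] is case (a), with $C$ or the level sets of $V$ compact, and with the additional hypothesis that $\mu$ satisfies a global Poincaré inequality.

We use one standard fact, also used in [1]. For a cube $U$, the measure $\mu_U=\mu(\cdot\mid U)$ satisfies, for some $c<\infty$ and all positive Lipschitz $g$ on $U$,
$$\operatorname{Ent}_{\mu_U}(g):=\int g\log\frac{g}{\int g\,d\mu_U}\,d\mu_U\le c\int\frac{|\nabla g|^2}{g}\,d\mu_U. \tag{8}$$
This follows from the logarithmic Sobolev inequality on an interval by tensorisation and bounded perturbation [3, Chapter 5].

*Proof.* **Step 1: the analogue of (4).** Let $U$ be a cube, so that $0<q<1$. Let $m$ and $m'$ be the $\mu$-averages of $h$ over $U$ and $U^c$, and put $I(h)=\frac12\int\Psi''(h)|\nabla h|^2$. First,
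$$\int_U\Psi(h)-p\Psi(m)\le4c\,I(h). \tag{9}$$
In case (b) this follows directly from (8). In case (a) we have $\frac4{u+2}\le\Psi''(u)\le\frac8{u+2}$, so $8(u+2)\log(u+2)-\Psi(u)$ is convex. Jensen's inequality and (8) then give
$$\int\Psi(h)\,d\mu_U-\Psi(m)\le8\operatorname{Ent}_{\mu_U}(h+2)\le2c\int\Psi''(h)|\nabla h|^2\,d\mu_U,$$
and (9) follows on multiplying by $p$.

Since $\Psi''$ is nonincreasing, so is
$$w(u)=\frac{\Psi(u)}{(u-1)^2}=\int_0^1(1-s)\,\Psi''\big(1+s(u-1)\big)\,ds .$$
Moreover $w(0)=1$, $p(m-1)=-q(m'-1)$ and $m'\le1/q$. Consequently
$$p\Psi(m)\le p(m-1)^2=\frac{q^2}{p}(m'-1)^2\le r\,q\Psi(m'),\qquad r:=\frac{q}{p\,w(1/q)}=\frac{p}{q\,\Psi(1/q)}.$$
Jensen's inequality gives $q\Psi(m')\le\int_{U^c}\Psi(h)$. Combining this with (9),
$$\int(\mathbf 1_U-r\mathbf 1_{U^c})\Psi(h)\le4c\,I(h). \tag{10}$$

**Step 2: the analogue of (5).** Since $\Psi$ is superlinear, $r\to0$ as $q\to0$. Choose the cube so large that it contains $C\cap\{V\le b/\alpha\}$ and $br\le\alpha/2$. Off $U$ we have $LV\le-\alpha V$, so everywhere
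$$LV+\tfrac\alpha2V\le b(\mathbf 1_U-r\mathbf 1_{U^c}).$$

**Conclusion.** Multiply by $\Psi(h)\ge0$, integrate and use (10):
$$\frac\alpha2\int\Psi(h)V\le4bc\,I(h)-\int\Psi(h)LV.$$
Any $\lambda\ge(4bc-1)_+$ now works, as in Section 2. ∎

**Remark.** The closed formula (5.4) in the arXiv version of [1] equals $\Psi(u)-(u-2)_+$, with $\Psi$ as in (a). This appears to be a misprint, since that function is not $C^1$ at $2$. It lies between $\Psi/2$ and $\Psi$, so (10) holds for it with $2r$ in place of $r$, and the proof covers it as well.
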